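\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Cameron's greedy conjecture for alternating socle]{A short proof of Cameron's greedy conjecture for groups with alternating socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The greedy algorithm builds a base for a permutation group $G$ by repeatedly fixing a point in a longest orbit of the current stabiliser. Let $\cG(G)$ be the largest number of points that it can use, and let $b(G)$ be the minimum size of a base. Cameron conjectured that $\cG(G)/b(G)$ is bounded over all finite primitive groups. Del Valle and Roney-Dougal proved that $\cG(G)\le 11b(G)$ for the almost simple primitive groups with socle $\Alt_n$, apart from the actions on $r$-subsets with $2r<n<4r^2$. We give a short proof of their theorem, free of computer calculation, which also covers the excluded actions.
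\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial permutation group on a finite set $\Omega$. A set of points is a \emph{base} for $G$ if only the identity fixes all of them, and $b(G)$ denotes the least size of a base.

Given points $\alpha_1,\alpha_2,\ldots$ of $\Omega$, put $G_0=G$ and $G_t=G_{\alpha_1,\dots,\alpha_t}$. We call the sequence \emph{greedy} if each $\alpha_{t+1}$ lies in a longest orbit of $G_t$, or equivalently if
\begin{equation}\label{greedy}
|G_{t+1}|\le |(G_t)_\beta|\qquad\text{for all $t\ge0$ and all $\beta\in\Omega$.}
\end{equation}
It is convenient to let the sequence run on for ever. If $T$ is least with $G_T=1$, then the first $T$ terms form a \emph{greedy base}, and $\cG(G)$ is the largest value of $T$ that can occur.

Blaha~\cite{blaha} proved that $\cG(G)=O(b(G)\log\log|\Omega|)$, and that no better bound holds for permutation groups in general. We shall use his argument in the following form.

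\begin{lemma}\label{blaha}
Let $b=b(G)$, and let $t$ and $d$ be non-negative integers. If a greedy sequence satisfies $\log_2|G_t|\le e^d b$, then $G_{t+(d+1)b}=1$.
\end{lemma}
\begin{proof}
For each $s$, an element of $G_s$ is determined by the images of $b$ base points, so $G_s$ has an orbit of length at least $|G_s|^{1/b}$. Hence $\log_2|G_{s+1}|\le(1-1/b)\log_2|G_s|$, which gives $\log_2|G_{t+db}|\le b$. Each further step at least halves a non-trivial stabiliser.
\end{proof}

Cameron suggested that the factor $\log\log|\Omega|$ is unnecessary for primitive groups.

\begin{conj}[Cameron~\cite{cam}]\label{cc}
The ratio $\cG(G)/b(G)$ is bounded as $G$ ranges over the finite primitive permutation groups.
\end{conj}

The conjecture is known for almost simple groups with sporadic socle~\cite{sporadic}, for groups of odd order~\cite{soluble}, and for groups of diagonal type~\cite{diagonal}. Our subject is the almost simple primitive groups $G$ with socle $\Alt_n$. If $n\ge13$, then $G$ is $\Sy_n$ or $\Alt_n$, and according as a point stabiliser is intransitive, imprimitive or primitive on $[n]=\{1,\dots,n\}$, one of the following holds:
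\begin{itemize}
\item[(i)] $\Omega$ is the set of $r$-subsets of $[n]$, where $n>2r$;
\item[(ii)] $\Omega$ is the set of partitions of $[n]$ into $k$ parts of size $l$, where $k,l\ge2$;
\item[(iii)] $b(G)=2$.
\end{itemize}
That $b(G)=2$ in the last case is a theorem of Burness, Guralnick and Saxl~\cite{bgs}. It is the only result that we use without proof.

Del Valle and Roney-Dougal~\cite{dvrd} started from this same reduction, and proved that $\cG(G)\le11b(G)$ except possibly in Case (i) with $n<4r^2$. Their proof follows the algorithm closely. For subsets it tracks the orbit sizes from step to step. For partitions it analyses the first two or three choices, using the description of the smallest two-point stabilisers in~\cite{cdvrd} and a long case analysis, partly by computer, for $k\le7$. We reprove their theorem, with the same constant and without the exception.

\begin{thm}\label{main}
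Every almost simple primitive group $G$ with alternating socle satisfies $\cG(G)\le 11b(G)$.
\end{thm}

The proof is short because it never identifies the points that the algorithm chooses. For subsets we sort the steps into three kinds and count each kind. For partitions we apply~\eqref{greedy} to one explicit family of test partitions, and a potential function accounts for whatever the algorithm chooses instead. We do not recover the sharper estimates that~\cite{dvrd} gives for particular actions, such as the ratio $17/10$ for subsets with $n\ge4r^2$.

Case (i) is treated in Section~\ref{sec:sets} (Theorem~\ref{sets}) and Case (ii) in Section~\ref{sec:parts} (Theorem~\ref{parts}). These results imply Theorem~\ref{main}, as follows. If $n\le1000$, then $\log_2|G|\le n\log_2n<e^{10}$, so Lemma~\ref{blaha} applies with $t=0$ and $d=10$. If $n>1000$, then only Case (iii) remains. There $\alpha_1$ lies in a base of size two by transitivity, so $G_2=1$ by~\eqref{greedy}.

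\section{$\Sy_n$ and $\Alt_n$ on subsets}\label{sec:sets}

Let $n>2r$, and write $\Sy_{n,r}$ and $\Alt_{n,r}$ for the groups induced by $\Sy_n$ and $\Alt_n$ on the $r$-subsets of $[n]$. We begin with a greedy sequence $\alpha_1,\alpha_2,\ldots$ for $G=\Sy_{n,r}$.

Two points of $[n]$ are in the same \emph{cell} at time $t$ if they belong to the same sets among $\alpha_1,\dots,\alpha_t$. Let $\cC_t$ be the set of these cells. Then $G_t=\prod_{C\in\cC_t}\Sym(C)$, so the $G_t$-orbit of an $r$-set $\alpha$ has length $\prod_{C\in\cC_t}\binom{|C|}{|C\cap\alpha|}$. Our first lemma says that a greedy choice cuts all cells in roughly the same proportion. It is a form of the exchange inequality in~\cite[Lemma 2.2]{dvrd}.

\begin{lemma}\label{exchange}
Let $\alpha=\alpha_{t+1}$. There is a real number $p$ with $0<p\le1/2$ such that every $D\in\cC_t$ satisfies
\[
|D\cap\alpha|\le p(|D|+1)\qquad\text{and}\qquad |D\setminus\alpha|\le(1-p)(|D|+1).
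\]
\end{lemma}
\begin{proof}
Choose $C\in\cC_t$ to maximise $p=|C\cap\alpha|/(|C|+1)$. Then $0<p<1$ and the first inequality holds. Suppose that the second fails for $D$, so that $D\ne C$. Exchanging a point of $C\cap\alpha$ for a point of $D\setminus\alpha$ multiplies the orbit length of $\alpha$ by
\[
\frac{|C\cap\alpha|}{|C\setminus\alpha|+1}\cdot\frac{|D\setminus\alpha|}{|D\cap\alpha|+1}>\frac{p}{1-p}\cdot\frac{1-p}{p}=1,
\]
a contradiction. Finally, since $n>2r$, some cell $D$ has $|D\setminus\alpha|\ge(|D|+1)/2$, and so $p\le1/2$.
\end{proof}

\begin{prop}\label{count}
For every real number $J>1$,
\[
\cG(\Sy_{n,r})\le\frac{n\ln n}{r\ln J}+\frac nr+2(J+1)\ln n.
\]
\end{prop}
\begin{proof}
Consider a step at which $G_t\ne1$. Let $\alpha$ and $p$ be as in Lemma~\ref{exchange}, and let $m\ge2$ be the largest size of a cell in $\cC_t$. The step falls into at least one of three cases.

\medskip\noindent\textbf{Case 1: $p\le1/(J+1)$.}
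If a cell $D$ meets $\alpha$, then $(J+1)|D\cap\alpha|\le|D|+1$ gives $|D\cap\alpha|\le|D|/J$. So for each of the $r$ points of $\alpha$, the cell containing that point shrinks by a factor of at least $J$. This can happen to a given point at most $\ln n/\ln J$ times, so there are at most $(n\ln n)/(r\ln J)$ such steps.

\medskip\noindent\textbf{Case 2: $p\le1/(m+1)$.}
If a cell $D$ meets $\alpha$, then $1\le|D\cap\alpha|\le(|D|+1)/(m+1)$, so $|D|=m$ and $|D\cap\alpha|=1$. Hence the number of cells increases by $r$, and there are at most $n/r$ such steps.

\medskip\noindent\textbf{Case 3: $p>1/(J+1)$ and $p>1/(m+1)$.}
Put $z=\lceil p(m+1)\rceil\ge2$. As $p\le1/2$, every cell in $\cC_{t+1}$ has size at most
\[
\lfloor(1-p)(m+1)\rfloor=m+1-z\le m-z/2\le(1-p/2)m\le e^{-1/(2J+2)}m.
\]
The largest cell size starts at $n$ and never increases, so there are at most $2(J+1)\ln n$ such steps.
\end{proof}

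We pass to the alternating group in the same way as~\cite{dvrd}.

\begin{cor}\label{alt}
The bound in Proposition~\ref{count} also holds for $\cG(\Alt_{n,r})$.
\end{cor}
\begin{proof}
Let $\alpha_1,\dots,\alpha_T$ be a greedy base for $\Alt_{n,r}$. For $1\le t<T$ and any $r$-set $\beta$, the stabiliser of $\alpha_1,\dots,\alpha_{t-1},\beta$ in $\Alt_n$ is non-trivial by~\eqref{greedy}. The stabiliser in $\Sy_n$ is a product of symmetric groups, so it is exactly twice as large. Thus $\alpha_1,\dots,\alpha_{T-1}$ begins a greedy sequence for $\Sy_{n,r}$ and is not a base, whence $T\le\cG(\Sy_{n,r})$.
\end{proof}

\begin{thm}\label{sets}
If $n>\max\{2r,1000\}$ and $G$ is $\Sy_{n,r}$ or $\Alt_{n,r}$, then $\cG(G)\le11b(G)$.
\end{thm}
\begin{proof}
Put $J=\sqrt{en/r}$ and $u=n/(2r\ln J)=J^2/(2e\ln J)$. From $|G|\ge n!/2\ge(n/e)^n$ and $|\Omega|\le(en/r)^r=J^{2r}$ we get
\[
b(G)\ge\frac{\ln|G|}{\ln|\Omega|}\ge u(\ln n-1).
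\]
The first term in Proposition~\ref{count} equals $2u\ln n$. The second equals $2u\ln J$, which is at most $u(\ln n+1)$. The inequality $e\ln x\le x$, for $x=J$ and $x=J^2$, gives $J\le2u$ and $1\le u$, so the third term is at most $6u\ln n$. Since $\ln n>6$, we conclude that
\[
\cG(G)\le u(9\ln n+1)\le 11u(\ln n-1)\le11b(G).\qedhere
\]
\end{proof}

\section{$\Sy_n$ and $\Alt_n$ on uniform partitions}\label{sec:parts}

Let $n=kl>4$ with $k,l\ge2$, and let $G$ be $\Sy_n$ or $\Alt_n$, acting on the set $\Pi$ of partitions of $[n]$ into $k$ parts of size $l$. Put $b=b(G)$, and fix a greedy sequence $\cP_1,\cP_2,\ldots$.

For $t\ge1$, two points are now in the same \emph{cell} at time $t$ if they share a part in each of $\cP_1,\dots,\cP_t$, and $\cC_t$ is again the set of cells. Let $K_t$ be the subgroup of $G_t$ that fixes every part of $\cP_1$. It contains $G\cap\prod_{C\in\cC_t}\Sym(C)$, but it may also permute the cells. Because of this, the algorithm may prefer breaking a symmetry to splitting the cells evenly.

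In Subsection~\ref{sec:step} we prove three bounds on $|G_{t+1}|$ that hold whatever the algorithm prefers. In Subsection~\ref{sec:proof} we apply them in turn, bringing $|G_t|$ down first to $2^{6kb}$, then to $2k$, and then to $1$.

\subsection{Test partitions and their stabilisers}\label{sec:step}

A \emph{labelling} is an identification of $[n]$ with $\Z_k\times[l]$ under which the parts of $\cP_1$ are the sets $P_i=\{i\}\times[l]$. Given a labelling and a function $f:[l]\to\Z_k$, let $\cQ_f\in\Pi$ have parts
\[
Q_c=\{(i,j): i+f(j)=c\}\qquad(c\in\Z_k).
\]
Then $|P_i\cap Q_c|=v(c-i)$, where $v(c)=|f^{-1}(c)|$. Circulant intersection matrices like this one are used throughout~\cite{cdvrd} and~\cite{dvrd}, where they are adjusted to remove their symmetries. For us it is enough that they have few symmetries.

Call $f$ \emph{good} if there is a cyclic interval $I\subseteq\Z_k$ with $2\le|I|\le k-2$ such that no value of $v$ is taken both on $I$ and off $I$.

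\begin{lemma}\label{circ}
If $f$ is good, then the elements of $G_{\cP_1,\cQ_f}$ that fix every $P_i$ and every $Q_c$ form a subgroup of index at most $2k$.
\end{lemma}
\begin{proof}
Join $P_i$ to $Q_c$ when $|P_i\cap Q_c|\in v(I)$, that is, when $c-i\in I$. The group $G_{\cP_1,\cQ_f}$ preserves this bipartite graph. For $1\le d\le k/2$, the parts $P_i$ and $P_{i+d}$ have $|I|-\min\{d,|I|,k-|I|\}$ common neighbours, and this equals $|I|-1$ precisely when $d=1$. So the group permutes the $P_i$ as a subgroup of the dihedral group of order $2k$. The $Q_c$ have distinct neighbourhoods, so an element fixing every $P_i$ also fixes every $Q_c$.
\end{proof}

Our first test partition splits the cells almost evenly, in the spirit of~\cite[Lemma 3.5]{dvrd}.

\begin{lemma}\label{split}
For all $t\ge1$,
\[
|G_{t+1}|\le 8^k\,|K_t|\prod_{C\in\cC_t}\prod_{h=0}^{|C|-1}\frac{1+\lfloor h/k\rfloor}{1+h}.
\]
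\end{lemma}
\begin{proof}
Choose a labelling in which each cell has the form $\{i\}\times Y$ with $Y$ an interval of $[l]$. For $f:[l]\to\Z_k$, put
\[
R(f)=\prod_{C\in\cC_t}\frac{\prod_{c\in\Z_k}|C\cap Q_c|!}{|C|!},
\]
and let $L_f$ be the stabiliser in $K_t$ of the ordered tuple $(Q_c)_{c\in\Z_k}$. The orbit of this tuple under $\prod_C\Sym(C)$ has length $1/R(f)$, and $K_t$ contains a subgroup of index at most two in $\prod_C\Sym(C)$. Hence $|L_f|\le2|K_t|R(f)$.

Let $f_0(j)=j\bmod k$. The parts of $\cQ_{f_0}$ cut each cell into $k$ pieces, possibly empty, whose sizes differ by at most one. So $R(f_0)$ is the double product in the statement. If $k\le3$, then~\eqref{greedy} gives $|G_{t+1}|\le k!^2|L_{f_0}|$, and we are done because $2\,k!^2\le8^k$.

Now let $k\ge4$, and write $l=qk+s$ with $0\le s<k$. For $f_0$, the function $v$ equals $q+1$ on $\{1,\dots,s\}$ and $q$ elsewhere. We obtain a good function $f$ by changing at most one value of $f_0$, as follows. (Note that $l\ge k$ when $s\le1$.)
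\[
\begin{array}{c|c|c|c}
s&\text{change}&I&v(I)\\ \hline
0&f(3)=2&\{2,3\}&\{q+1,q-1\}\\
1&f(3)=2&\{1,2\}&\{q+1\}\\
2,\dots,k-2&\text{none}&\{1,\dots,s\}&\{q+1\}\\
k-1&f(1)=2&\{0,1\}&\{q\}
\end{array}
\]
A change moves one point in each $P_i$, and hence one point in each of $k$ different cells. Each of these points goes from a piece of some size $a\ge1$ to a piece of size at most $a+1$, which multiplies $R$ by at most $(a+2)/a\le3$. Thus $R(f)\le3^kR(f_0)$. By~\eqref{greedy} and Lemma~\ref{circ},
\[
|G_{t+1}|\le2k|L_f|\le 4k\,3^k\,|K_t|R(f_0)\le8^k\,|K_t|R(f_0).\qedhere
\]
\end{proof}

Our second test partition isolates $k-3$ chosen points.

\begin{lemma}\label{isolate}
If $k\ge4$ and $t\ge1$, then $|G_{t+1}|\le2k\max\{1,\,2^{3-k}|G_t|\}$.
\end{lemma}
\begin{proof}
Pick points of $[n]$ one at a time, each moved by the pointwise stabiliser in $G_t$ of its predecessors, until there are $k-3$ of them or the stabiliser is trivial. The resulting set $X$ has pointwise stabiliser $(G_t)_{(X)}$ of order at most $\max\{1,2^{3-k}|G_t|\}$.

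Choose a labelling with $X\subseteq\Z_k\times[k-3]$, and let $f(j)=\min\{j,k-2\}$. Then $f$ is good, as we may take $I$ to be its image. Each $(i,j)\in X$ is the only point of $P_i\cap Q_{i+j}$, so Lemma~\ref{circ} gives $|(G_t)_{\cQ_f}|\le2k|(G_t)_{(X)}|$. Now apply~\eqref{greedy}.
\end{proof}

Our last test partition is random. This is the standard use of fixed point ratios in the study of bases: see~\cite{ls}.

\begin{lemma}\label{random}
If $k\ge3$, then $|G_{t+1}|-1\le\frac2k(|G_t|-1)$ for all $t$.
\end{lemma}
\begin{proof}
Let $\cQ\in\Pi$ be uniformly random. By~\eqref{greedy} and linearity of expectation, it suffices to show that each $g\ne1$ fixes $\cQ$ with probability at most $2/k$.

Choose $x\in[n]$ with $x^g\ne x$, and let $A$ and $B$ be the parts of $\cQ$ containing $x$ and $x^g$. If $g$ fixes $\cQ$, then $B=A^g$. The probability that $x^g\in A$ is $(l-1)/(n-1)<1/k$. Given any $A$ with $x^g\notin A$, the part $B$ is uniformly distributed over $\binom{n-l-1}{l-1}\ge n-l-1\ge k$ sets, so it equals $A^g$ with probability at most $1/k$.
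\end{proof}

\subsection{Proof of Theorem~\ref{parts}}\label{sec:proof}

The key step is to iterate Lemma~\ref{split} without knowing the cells. The idea is that an uneven split leaves larger cells, and for larger cells Lemma~\ref{split} guarantees more progress later on.

\begin{prop}\label{potential}
We have $b\ge2$ and $|G_{2b}|\le2^{6kb}$.
\end{prop}
\begin{proof}
We first recall the familiar bound $l\le k^{b-1}$ (see~\cite{ms} for the exact value of $b$). If it failed, then in a base of size $b$, each part of the first partition would contain two points separated by none of the other partitions. Some product of two disjoint transpositions would then fix the base, which is absurd. In particular $b\ge2$.

For $t\ge1$ and $0<x\le1$, define
\[
w_t(x)=\prod_{C\in\cC_t}\prod_{h=0}^{|C|-1}\frac{1+xh}{1+h}.
\]
Each $C\in\cC_t$ is a union of at most $k$ cells $D\in\cC_{t+1}$. Merge the lists $0,1,\dots,|D|-1$ for these cells into one list $\rho_0\le\rho_1\le\dots\le\rho_{|C|-1}$. No value occurs more than $k$ times, so $\rho_h\ge\lfloor h/k\rfloor$. Since $(1+x\rho)/(1+\rho)$ is non-increasing in $\rho$, it follows that
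\[
w_{t+1}(x)\le\prod_{C\in\cC_t}\prod_{h=0}^{|C|-1}\frac{1+x\lfloor h/k\rfloor}{1+\lfloor h/k\rfloor}.
\]
Multiply this by the inequality of Lemma~\ref{split}. The factors $1+\lfloor h/k\rfloor$ cancel, and from $K_{t+1}\le G_{t+1}$ and $\lfloor h/k\rfloor\le h/k$ we obtain
\begin{equation}\label{step}
|K_{t+1}|\,w_{t+1}(x)\le8^k\,|K_t|\,w_t(x/k).
\end{equation}

Let $s=2b-2$, so that $l^2\le k^s$. We have $w_{s+1}(1)=1$ and $|K_1|\le l!^k$, while $\cC_1$ consists of $k$ cells of size $l$. Hence $s$ applications of~\eqref{step} give
\[
|K_{s+1}|\le8^{ks}\,|K_1|\,w_1(k^{-s})\le8^{ks}\prod_{h=0}^{l-1}\Bigl(1+\frac{h}{k^s}\Bigr)^{k}\le8^{ks}e^{k/2}.
\]
The double product in Lemma~\ref{split} is at most $1$, so $|G_{2b}|\le8^k|K_{s+1}|\le8^{k(s+2)}=2^{6kb}$.
\end{proof}

\begin{thm}\label{parts}
Let $k,l\ge2$ with $kl>4$, and let $G$ be $\Sy_{kl}$ or $\Alt_{kl}$, acting on the partitions of $[kl]$ into $k$ parts of size $l$. Then $\cG(G)\le11b(G)$.
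\end{thm}
\begin{proof}
If $k<64$, then $\log_2|G_{2b}|\le6kb<e^6b$ by Proposition~\ref{potential}, so $G_{9b}=1$ by Lemma~\ref{blaha}.

If $k\ge64$, then $16k\le2^{k/4}$, so Lemma~\ref{isolate} gives $|G_{t+1}|\le\max\{2k,\,2^{-3k/4}|G_t|\}$ for all $t\ge1$. Starting from $|G_{2b}|\le2^{6kb}$ and applying this $8b$ times, we find that $|G_{10b}|\le2k$. Two applications of Lemma~\ref{random} now yield $|G_{10b+2}|-1\le8/k<1$. Thus $G_{10b+2}=1$, and $10b+2\le11b$ because $b\ge2$.
\end{proof}

\end{document}
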